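\documentclass[a4paper,UKenglish,autoref]{lipics-v2019}

\usepackage{amsmath,amssymb,amsfonts}

\title{A simple data structure for node connectivity queries}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A simple data structure for node connectivity queries}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{node connectivity, minimum cuts, data structures}
\ccsdesc[500]{Theory of computation~Data structures design and analysis}

\nolinenumbers

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\empt}{\emptyset}
\newcommand{\ka}{\kappa}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\lca}{\mathsf{lca}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\econ}{\textsc{con}$_k(s,t)$}
\newcommand{\mcut}{\textsc{cut}$_k(s,t)$}

\begin{document}

\maketitle

\begin{abstract}
For nodes $s,t$ of an undirected graph on $n$ nodes, let $\ka(s,t)$ be their node connectivity.
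Nutov \cite{N} proved that $O(k^2n)$ space suffices to return $\min\{\ka(s,t),k+1\}$ in $O(1)$ time.
We give a short proof, in which Menger's Theorem is the only fact used about graphs,
and which lowers the space to $O(kn\log(k+1))$.
We split the node set recursively along minimum cuts,
and at each split store the connectivities between the smaller side and the nodes of the cut.

With a tie-breaking rule, the same recursion gives Nutov's representation of the connectivities
by a tree and $O(k^2n)$ exceptional pairs.
We also use it to derive his results on cut queries.
For minimum cuts in general graphs, both the number of stored cuts and the space drop by a factor of $k$.
\end{abstract}

\section{Introduction} \label{s:intro}

Let $G=(V,E)$ be an undirected graph on $n$ nodes and let $1 \leq k<n$.
For distinct $s,t \in V$, an {\bf $st$-cut} is a set $Q \subs (V \sem \{s,t\}) \cup E$ that meets every $st$-path.
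The {\bf connectivity} $\ka(s,t)$ is the largest number of internally disjoint $st$-paths,
and Menger's Theorem says that it is also the smallest size of an $st$-cut.
We write $\ka_k(s,t)=\min\{\ka(s,t),k+1\}$, and seek a small data structure for the following queries.

\begin{tabbing}
{\econ} \ \ \= (connectivity query): \ \ \= Report $\ka_k(s,t)$. \\
{\mcut} \> (min-cut query): \> If $\ka(s,t) \leq k$, point to a minimum $st$-cut in a stored list.
\end{tabbing}

As in \cite{N,PSY}, space is counted in words of $\Theta(\log n)$ bits,
and an arithmetic operation on words takes $O(1)$ time. Logarithms are to base $2$.

For edge connectivity, the Gomory-Hu tree \cite{GH} encodes all the values in $O(n)$ space.
Node connectivity needs $\Omega(kn)$ bits, as shown by Pettie, Saranurak \& Yin \cite{PSY};
see \cite{N-lb} for a simpler proof that also covers $k$-connected graphs.
The labeling scheme of Hsu \& Lu \cite{HL} answers {\econ} in $O(\log k)$ time using $O(k^2n)$ space,
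and the main theorem of Nutov \cite[Theorem~1]{N} achieves $O(1)$ time in the same space.
Building on Izsak \& Nutov \cite{IN}, the authors of \cite{PSY} obtained $O(\log n)$ time and $O(kn\log n)$ space.
We prove the following, which contains Nutov's theorem since $\log(k+1) \leq k$,
and the bound of \cite{PSY} since $k<n$.

\begin{theorem} \label{t1}
{\econ} queries can be answered in $O(1)$ time by a data structure that uses $O(kn\log(k+1))$ space.
\end{theorem}

The proof in \cite{N} builds a partition of $V$ for every threshold up to $k+1$, each refining the previous one.
A part is refined by repeatedly removing a clique with few neighbors from an auxiliary ``inseparability graph'',
and each such clique is found by an iterative procedure of Hsu \& Lu.
We replace these three nested loops by one recursion.
It cuts the current node set along an arbitrary minimum cut, and puts the nodes of the cut with the larger side.
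The analysis is the familiar observation that a node is on the smaller side at most $\log n$ times.
When cuts contain no nodes, the recursion tree is the ancestor tree of Cheng \& Hu \cite{CH}.
What we add is a small matrix that accounts for the nodes of each cut.
As in \cite{N}, a query consists of a lowest common ancestor computation and a hash table lookup.

Nutov deduces his theorem from a structural statement \cite[Theorem~2]{N}.
A {\bf leveled tree} $\langle T,\ell \rangle$ is a rooted tree with integer labels $\ell$
that start from $0$ at the root and strictly increase towards the leaves.
We write $\lca(s,t)$ for the lowest common ancestor of $s$ and $t$.
Breaking ties in our recursion in favor of the most unbalanced cut gives this statement too,
with $\min\{k,\log n\}$ in place of one factor $k$.

\begin{theorem} \label{t2}
There are a leveled tree $\langle T,\ell \rangle$ of size $O(n)$ whose leaves are the nodes of $G$,
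and a set $F$ of $O(kn \cdot \min\{k,\log n\})$ node pairs, such that
$\ka_k(s,t)=\ell(\lca(s,t))$ for all distinct $s,t \in V$ with $st \notin F$.
\end{theorem}

The weighted graph of \cite{N} is then $(V,F)$, with weights $\ka_k$.
Our proof of Theorem~\ref{t1} packs several values into a word,
while Theorem~\ref{t2} yields $O(k^2n)$ space and $O(1)$ time with no packing.
(Nutov also extends the structural statement from graphs to arbitrary biset functions, which we do not consider.)

The two remaining theorems concern cuts.
For $U \subs V$, call $G$ {\bf $k$-$U$-connected} if any two nodes of $U$ have connectivity at least $k$.
The next result is \cite[Theorem~3]{N}, which generalizes work of Pettie \& Yin \cite{PY} on the case $U=V$.
Our proof avoids the partition of the cuts into laminar families, the longest argument in \cite{N}.

\begin{theorem} \label{t3}
If $G$ is $k$-$U$-connected and $|U| \geq 3k$, then {\econ} and {\mcut} queries with $s,t \in U$
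can be answered in $O(1)$ time, using a list of at most $3|U|$ cuts and $O(k|U|)$ space in total.
\end{theorem}

\begin{theorem} \label{t4}
In any graph, {\econ} and {\mcut} queries can be answered in $O(1)$ time,
using a list of $O(kn)$ cuts and $O(k^2n)$ space in total.
\end{theorem}

In \cite[Theorem~4]{N} the latter bounds are attained for returning some $st$-cut of size at most $k$,
while returning a minimum one costs an additional factor of $k$; see Table~\ref{tbl}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c||c||c|c||c|} \hline
{\bf query time} & {\bf space for} \textsc{con} & {\bf list size} & {\bf space for} \textsc{cut} & {\bf reference} \\ \hline\hline
$O(\log k)$ & $O(k^2n)$        & --            & --               & \cite{HL}  \\ \hline
$O(\log n)$ & $O(kn\log n)$    & $O(kn\log n)$ & $O(k^2n\log n)$  & \cite{PSY} \\ \hline
$O(1)$      & $O(k^2n)$        & $O(k^2n)$     & $O(k^3n)$        & \cite{N}   \\ \hline
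$O(1)$      & $O(kn\log(k+1))$ & $O(kn)$       & $O(k^2n)$        & this paper \\ \hline
\end{tabular}
\end{center}
\caption{Bounds for general graphs. The space for min-cut queries includes the list.}
\label{tbl}
\end{table}

All the constructions are deterministic and take polynomial time.
Section~\ref{s1} contains the whole proof of Theorem~\ref{t1}.
Sections \ref{s2}, \ref{s3} and \ref{s4} prove Theorems \ref{t2}, \ref{t3} and \ref{t4}.

\section{Connectivity queries by recursive splitting (Theorem~\ref{t1})} \label{s1}

We use two textbook data structures, each with worst case query time $O(1)$.
The first finds lowest common ancestors in a rooted tree, in space linear in the size of the tree \cite{HT}.
The second is a static dictionary: it stores $m$ keys, each with a word of data, in $O(m+1)$ space,
and returns the data of a given key or reports that the key is absent \cite{FKS}.

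\begin{definition}
Let $S \subs V$ with $|S| \geq 2$.
The {\bf level} $\ell(S)$ of $S$ is the minimum of $\ka_k(s,t)$ over distinct $s,t \in S$.
A {\bf split} of $S$ is a partition $(A,D,B)$ of $S$, with $D$ possibly empty, such that
\[
1 \leq |A| \leq |B|, \qquad |D| \leq k, \qquad \ka_k(a,b)=\ell(S) \ \mbox{ for all } a \in A,\ b \in B .
\]
\end{definition}

\begin{lemma} \label{l:split}
Every $S \subs V$ with $|S| \geq 2$ has a split.
\end{lemma}
\begin{proof}
If $\ell(S)=k+1$, let $A$ consist of one node and let $B=S \sem A$.
Otherwise, take $s,t \in S$ and an $st$-cut $Q$ of size $\ell(S)$.
Let $A$ be the set of nodes of $S$ that $s$ can reach in $G \sem Q$, let $D=S \cap Q$, and let $B$ be the rest of $S$.
Then $s \in A$ and $t \in B$.
For $a \in A$ and $b \in B$ the set $Q$ is an $ab$-cut, so $\ell(S) \leq \ka(a,b) \leq |Q|=\ell(S)$.
If $|A|>|B|$, exchange $A$ and $B$.
\end{proof}

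Define a binary tree $T$ of subsets of $V$, with root $V$, as follows.
For each set $S$ of $T$ with $|S| \geq 2$ choose a split $(A_S,D_S,B_S)$,
and give $S$ the left child $A_S$ and the right child $D_S \cup B_S$.
The leaves are the singletons, which we identify with the nodes of $G$, so there are $n-1$ internal sets.
Number the leaves from left to right; then every set of $T$ is an interval.

Since $|A_S| \leq |S|/2$, a path from the root to a leaf turns left at most $\log n$ times.
Thus every node lies in at most $\log n$ of the sets $A_S$, and
\begin{equation} \label{e:log}
\sum_S |A_S|\,|D_S| \leq kn\log n \ .
\end{equation}

The data structure consists of $T$ (without the contents of its sets), prepared for $\lca$ queries,
the leaf and the number of each node, and the following for every internal set $S$:
\begin{itemize}
\item the values $\ell(S)$ and $|D_S|$, and the first number in the interval $A_S$;
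\item the $A_S \times D_S$ matrix $M_S$ of the values $\ka_k(a,d)$;
\item a dictionary that maps each node of $D_S$ to its column in $M_S$.
\end{itemize}

To answer {\econ}, name the two nodes so that $s$ is to the left of $t$, and find $S=\lca(s,t)$.
Then $s \in A_S$ and $t \in D_S \cup B_S$, so by the definition of a split
\begin{equation} \label{e:query}
\ka_k(s,t)=\begin{cases} M_S[s,t] & \mbox{if } t \in D_S, \\ \ell(S) & \mbox{otherwise.} \end{cases}
\end{equation}
The dictionary tells which case holds and gives the column of $t$.
The row of $s$ is its offset in the interval $A_S$.

The matrices are written row by row, with $\beta=\lceil \log(k+2) \rceil$ bits per entry.
An entry occupies a known position in $O(1)$ consecutive words, so a query takes $O(1)$ time.
By (\ref{e:log}) the matrices have at most $\beta kn\log n$ bits, and hence fill $O(\beta kn)$ words.
Everything else takes $O(k)$ words per set of $T$.
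The total space is $O(kn\log(k+1))$, and Theorem~\ref{t1} is proved.

\section{A leveled tree with few exceptional pairs (Theorem~\ref{t2})} \label{s2}

Let $F$ be the set of pairs $ad$ with $a \in A_S$ and $d \in D_S$ for some $S$.
By (\ref{e:query}), $\ka_k(s,t)=\ell(\lca(s,t))$ whenever $st \notin F$, and by (\ref{e:log}), $|F| \leq kn\log n$.
Levels do not decrease from a set to its subsets.
So $T$ becomes a leveled tree once we contract the edges between internal sets of equal level,
give the leaves level $k+2$, and add a root of level $0$ if $\ell(V)>0$.
None of this changes $\ell(\lca(s,t))$.
It only remains to choose the splits of the binary tree $T$ so that $|F|=O(k^2n)$.

For a node $s \notin Q$, let $\far(s,Q)$ be the set of nodes $v$ such that $Q$ is an $sv$-cut.
We need the classical uncrossing property of minimum $st$-cuts \cite{FF}.
Since our cuts contain both nodes and edges, we include a proof.

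\begin{lemma} \label{l:uncross}
For any two minimum $st$-cuts $Q,R$ there is a minimum $st$-cut $Z$ such that
$\far(s,Q) \cup \far(s,R) \subs \far(s,Z)$.
\end{lemma}
\begin{proof}
Subdivide every edge, so that cuts become node sets, and fix $\ka(s,t)$ internally disjoint $st$-paths.
Each of $Q,R$ consists of exactly one inner node from each of these paths.
Let $Z$ consist of the first node of $Q \cup R$ on each path, so $|Z|=\ka(s,t)$.

If a path $P$ that starts at $s$ first meets $Q \cup R$ at $z$, then $z \in Z$.
Otherwise, the fixed path through $z$ meets one of the two cuts strictly before $z$,
and by following $P$ to $z$ and then the fixed path to $t$ we avoid that cut.
So for $v \in \far(s,Q)$, every $sv$-path meets $Z$.
Also $v \notin Z$, as each node of $Z$ is in $Q$ or is reachable from $s$ without meeting $Q$.
Thus $\far(s,Q) \subs \far(s,Z)$, and likewise for $R$. In particular, $Z$ is an $st$-cut.
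\end{proof}

The tie-breaking rule is as follows. Sets of level $k+1$ are split as before, with $D_S=\empt$.
If $\ell(S) \leq k$, choose $s \in S$ and a cut $Q_S \not\ni s$ of size $\ell(S)$ so that
\[
B_S=S \cap \far(s,Q_S) \ \mbox{ is as large as possible.}
\]
Let $D_S=S \cap Q_S$, and let $A_S$ be the rest of $S$, namely the nodes of $S$ that $s$ can reach in $G \sem Q_S$.
The set $B_S$ is nonempty, and $A_S \subs \far(b,Q_S)$ for any $b \in B_S$, so $|A_S| \leq |B_S|$ by maximality.
As in Lemma~\ref{l:split}, we therefore have a split.
To find it, try for every $s,t \in S$ with $\ka(s,t)=\ell(S)$ the minimum $st$-cut closest to $s$,
which one maximum flow computation gives.

The next lemma is a variant, for node subsets, of a well known property of atoms of graphs; see Mader \cite{M}.

\begin{lemma} \label{l:atom}
If $\ell(S) \leq k$ and $|A_S|>k$, then $\ell(A_S)>\ell(S)$.
\end{lemma}
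\begin{proof}
Otherwise, there are $a,a' \in A_S$ and an $aa'$-cut $R$ of size $\ell(S)$.
As $|B_S| \geq |A_S|>|R|$, there is $b \in B_S \sem R$, and $R$ separates $b$ from one of $a,a'$, say from $a$.
Now $Q_S$ and $R$ are both minimum $ab$-cuts, with $B_S \subs \far(a,Q_S)$ and $a' \in \far(a,R)$.
Lemma~\ref{l:uncross} gives a cut $Z$ of size $\ell(S)$ with $B_S \cup \{a'\} \subs \far(a,Z)$,
contradicting the maximality of $B_S$.
\end{proof}

Fix a node $a$, and let $S_1 \supset S_2 \supset \cdots$ be the sets $S$ of $T$ with $a \in A_S$ and $D_S \neq \empt$.
Their levels lie between $\ell(V)$ and $k$.
Since $S_{i+1} \subs A_{S_i}$, Lemma~\ref{l:atom} shows that $\ell(S_{i+1})>\ell(S_i)$ whenever $|S_{i+1}|>k$.
So at most $k+1-\ell(V)$ of the sets $S_i$ have more than $k$ nodes, and each adds at most $k$ to $\sum_i |D_{S_i}|$.
The others add at most $k$ in total, because their sets $D_{S_i}$ are disjoint and lie in one set of at most $k$ nodes.
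Summing over $a$ gives
\begin{equation} \label{e:levels}
|F| \leq k\,(k+2-\ell(V))\,|V| \ .
\end{equation}
Hence $|F|=O(k^2n)$, which proves Theorem~\ref{t2}.

\section{Cut queries in {\em k-U}-connected graphs (Theorem~\ref{t3})} \label{s3}

The tree of Section~\ref{s2} already answers most cut queries:
if $\ka(s,t) \leq k$ and $st \notin F$, then $Q_S$ is a minimum $st$-cut for $S=\lca(s,t)$.
Moreover, the construction and the bound (\ref{e:levels}) remain valid with any $U \subs V$, $|U| \geq 2$,
as the root in place of $V$. This gives the following.

\begin{corollary} \label{c:list}
Let $G$ be any graph, let $U \subs V$ with $|U| \geq 2$,
and suppose that a list of $m$ cuts, each of size at most $k$,
contains a minimum $st$-cut for all $s,t \in U$ with $\ka(s,t) \leq k$.
Then {\econ} and {\mcut} queries with $s,t \in U$ can be answered in $O(1)$ time,
using at most $m+|U|$ cuts and $O(km+k(k+2-\ell(U))|U|)$ space.
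\end{corollary}
\begin{proof}
Build the tree with root $U$, and a dictionary that maps the nodes of $U$ to their leaves.
Append the at most $|U|-1$ cuts $Q_S$ to the list, and let $S$ point to $Q_S$.
Use $O(1)$ words for each matrix entry $M_S[a,d]$, holding $\ka_k(a,d)$ and, if this value is at most $k$,
a pointer to a minimum $ad$-cut in the list. The space bound follows from (\ref{e:levels}).
\end{proof}

If $G$ is $k$-$U$-connected then $\ell(U) \geq k$, so Theorem~\ref{t3} follows from the corollary and the next lemma.
Its proof is the disjointness argument that \cite{N} uses for ``large bisets'', applied here to all the cuts at once.

\begin{lemma} \label{l:two}
If $G$ is $k$-$U$-connected and $|U| \geq 3k$, then some list of at most $2|U|$ cuts of size $k$
contains an $st$-cut for all $s,t \in U$ with $\ka(s,t)=k$.
\end{lemma}
\begin{proof}
For $s \in U$, consider the sets $U \cap \far(s,Q)$ with $|Q|=k$ that have at least $|U|/3$ nodes,
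and let $\Bb_s$ be the family of the inclusion maximal ones.
If two members of $\Bb_s$ share a node $t$, then their cuts are minimum $st$-cuts,
so the two members coincide, by Lemma~\ref{l:uncross} and maximality.
Thus the members of $\Bb_s$ are disjoint subsets of $U \sem \{s\}$, and $|\Bb_s| \leq 2$.
List one cut for each member of each $\Bb_s$.

Now let $Q$ be an $st$-cut of size $k$, where $s,t \in U$.
The sets $\far(s,Q)$ and $\far(t,Q)$ together cover $U \sem Q$, which has at least $2|U|/3$ nodes.
By symmetry we may assume that $|U \cap \far(s,Q)| \geq |U|/3$.
This set contains $t$ and lies in a member of $\Bb_s$, whose listed cut is therefore an $st$-cut.
\end{proof}

\section{Minimum cuts in general graphs (Theorem~\ref{t4})} \label{s4}

Theorem~\ref{t4} follows from Corollary~\ref{c:list} with $U=V$ and the lemma below,
which improves the bound $k(k+2)n$ of \cite{N}.
We build the list greedily and bound its length by random sampling,
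as Bodwin \& Patel \cite{BP} do for fault tolerant spanners.
This way of counting goes back to Clarkson \& Shor \cite{CS},
and samples of about $n/k$ nodes were used for node connectivity in \cite{CK,IN}.

\begin{lemma} \label{l:list}
Some list of at most $e(k+1)n$ cuts, each of size at most $k$,
contains a minimum $st$-cut for all $s,t \in V$ with $\ka(s,t) \leq k$.
\end{lemma}
\begin{proof}
Scan the pairs $st$ with $\ka(s,t) \leq k$ in non-decreasing order of connectivity,
and append a minimum $st$-cut to the list if the list has no $st$-cut yet.
When $st$ is scanned all listed cuts have size at most $\ka(s,t)$, so every pair gets a minimum cut.
Let $Q_1,\ldots,Q_m$ be the final list, and let $s_it_i$ be the pair for which $Q_i$ was appended.

Put each node in a set $X$ independently with probability $p=1/(k+1)$.
Call the pair $s_it_i$ {\bf active} if $s_i,t_i \in X$ and $Q_i \cap X=\empt$.
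This has probability at least $p^2(1-p)^k \geq p^2/e$.

The active pairs form a forest on $X$.
Indeed, suppose that they contain a cycle, and let $s_it_i$ be its pair of smallest index.
No node of the cycle is in $Q_i$.
For any other pair $s_jt_j$ of the cycle, $Q_i$ was already listed when $Q_j$ was appended,
so $s_j$ and $t_j$ lie in one component of $G \sem Q_i$.
Going around the cycle, we find that $s_i$ and $t_i$ also lie in one component, a contradiction.

So there are at most $|X|$ active pairs. Taking expectations gives $mp^2/e \leq pn$, that is, $m \leq e(k+1)n$.
\end{proof}

\end{document}
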